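# A SHORT PROOF OF ASYMPTOTIC NORMALITY FOR THE HALL–YAO INDEX ESTIMATOR

Claude

*Autonomous unpublished manuscript*

Hall and Yao (2005) approximate the law of $Y$ given a $d$-vector $X$ by its law given $\theta^{\mathrm T}X$, and estimate the best direction by leave-two-out least squares. We give a short, complete proof that their estimator is strongly consistent and root-$n$ asymptotically normal. It covers their whole range of bandwidths and does not require the approximation to be exact. The idea is to compute the change in the criterion when one observation is deleted, and to leave the rest to classical moment inequalities. The published statement needs two repairs: its moment condition should cover $X$, and its covariance lacks a term when the approximation is inexact. Examples show that it is false without either repair.

**1. Introduction.** Conditioning on one linear combination of the covariates reduces estimation of a conditional distribution to a univariate smoothing problem. Hall and Yao (2005), henceforth HY, proposed a criterion for choosing that combination; see Chin et al. (2026) for a recent comparison with other methods. The main result of HY, their Theorem 3.1, is a central limit theorem for the minimizer $\hat\theta$ of the criterion.

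The criterion is a sum of squares of averages of ratios of kernel sums, and so is awkward to expand. HY first obtain a preliminary rate for $\hat\theta$, and then derive a stochastic expansion with remainders of six different orders. Their published argument is an outline. For details it refers to a 2002 report, which we have not seen.

We avoid expanding the criterion into multiple sums. An observation enters it in three ways: as a validation point, as a point where the smoother is evaluated, and as an input to the smoother. Deleting the observation therefore has three effects, each of which can be read off directly, and their total gives the influence function. The Efron–Stein inequality converts this calculation into a linear approximation of the gradient at each fixed $\theta$. Morrey's inequality makes the approximation uniform. No preliminary rate, U-statistic decomposition or entropy bound is needed.

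The theorem cannot be proved exactly as printed, because it is false. First, HY assume finite moments for $Y$ but place no condition on the tails of $X$, and root-$n$ consistency can then fail. We impose their moment condition on the pair $(X,Y)$. Second, their covariance omits a term, which vanishes when the single-index model holds. We supply that term. The estimator and the other hypotheses are theirs.

The tools have a long history. The inequality of Efron and Stein (1981), extended to higher moments by Boucheron et al. (2005), was applied to kernel plug-in estimators by Kandasamy et al. (2014) and Moon et al. (2016). Control of a random criterion through moments of its increments or derivatives is familiar from Ibragimov and Has'minskii (1981) and Yoshida (2011). Our order notation adapts that of Erdős, Knowles and Yau (2013), and our last step is the usual peeling and comparison argument for M-estimators [van der Vaart (1998), Chapter 5]. Empirical-process treatments of related estimators include Ichimura and Lee (2010) and Escanciano, Jacho-Chávez and Lewbel (2014). The omitted covariance term is analogous to one that arises for misspecified moment estimators [Hall and Inoue (2003)].

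Section 2 defines the estimator and Section 3 states the results. The counterexamples are in Section 4. Section 5, which is independent of Section 4, contains the proofs.

## 2. Methodology.

2.1. *The target.* Let $Z_i=(X_i,Y_i)$, $1\le i\le n$, be independent copies of $Z=(X,Y)$, where $X\in\mathbb R^d$ and $d\ge2$. Write $f$ for the density of $X$ and $F_Y$ for the distribution function of $Y$. For a unit vector $\theta$, let $f_\theta$ be the density of $\theta^{\mathrm T}X$, and put $F_\theta(y|z)=P(Y\le y\mid\theta^{\mathrm T}X=z)$.

Balls $\mathcal A_\alpha$ are indexed by center and radius, the radius being fixed or ranging over an interval. Given a region $\mathcal R$, all integrals over $\alpha$ are taken over $\mathcal Q=\{\alpha:\mathcal A_\alpha\subseteq\mathcal R\}$. With $d\mu=d\alpha\,dF_Y(y)$, define

$$G_\theta(\alpha,y)=\int_{\mathcal A_\alpha}F_\theta(y|\theta^{\mathrm T}x)f(x)\,dx,\qquad D_\theta(\alpha,y)=P(X\in\mathcal A_\alpha,Y\le y)-G_\theta(\alpha,y).$$

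The target $\theta_0$ minimizes $S_0(\theta)=\int D_\theta^2\,d\mu$.

2.2. *Estimator of $\theta$.* Given a kernel $K$, scaled so that $\int K=1$, and a bandwidth $h$, put

$$\kappa(u,s)=K(u)(1,u,u^2,s,su),\qquad k(x,y,Z)=h^{-1}\kappa\{\theta^{\mathrm T}(x-X)/h,\ I(Y\le y)\},$$

$$\widehat U_{ij}(y)=\frac1{n-2}\sum_{l\ne i,j}k(X_i,y,Z_l),\qquad \Psi(T_0,T_1,T_2,t_0,t_1)=\frac{T_2t_0-T_1t_1}{T_0T_2-T_1^2}.$$

We often suppress dependence on $\theta$. The quantity $\Psi\{\widehat U_{ij}(y)\}$ is the leave-two-out local linear estimator of $F_\theta(y|\theta^{\mathrm T}X_i)$. The criterion (2.4) of HY is

$$S(\theta)=\sum_{j=1}^n\int\widehat D_j(\alpha,Y_j)^2\,d\alpha,$$

where

$$\widehat D_j(\alpha,y)=\frac1{n-1}\sum_{i\ne j}I(X_i\in\mathcal A_\alpha)\big[I(Y_i\le y)-\Psi\{\widehat U_{ij}(y)\}\big].$$

Note that $\widehat D_j$ does not involve $Z_j$.

Let $\hat\theta$ be a measurable global minimizer of $S$, defined arbitrarily if a denominator vanishes for some $\theta$. Since $S$ and $S_0$ are even, we identify $\theta$ with $-\theta$ and choose the sign so that $\hat\theta^{\mathrm T}\theta_0\ge0$. This eventually agrees with the convention of HY whenever the first component of $\theta_0$ is nonzero.

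**3. Theory.** A dot denotes the gradient with respect to $\theta$ on the unit sphere. Let $M_0$ be the matrix $\int(\dot G_\theta\dot G_\theta^{\mathrm T}-D_\theta\ddot G_\theta)\,d\mu$ at $\theta=\theta_0$. It is half the Hessian of $S_0$ on the plane perpendicular to $\theta_0$, and $M_0\theta_0=0$. We assume that

(3.1) the density of $(X,Y)$ has four bounded derivatives, and $(X,Y)$ has finite moments of every order;

(3.2) $\mathcal R$ is open and bounded, $\inf_{\mathcal R}f>0$, and $\mathcal Q$ has positive measure;

(3.3) $\theta_0$ is, up to sign, the only minimizer of $S_0$, and $M_0$ is positive definite on the plane perpendicular to $\theta_0$;

(3.4) $K$ is nonnegative, symmetric, compactly supported and Lipschitz; and, for some $\varepsilon>0$, $h=O(n^{-1/4-\varepsilon})$ and $n^{-1/3+\varepsilon}=O(h)$.

These are the conditions of HY, except that (3.1) includes moments of $X$, and (3.4) allows kernels with corners, such as Epanechnikov's.

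Let $q_\theta(\alpha,z)$ be the integral of $f$ over the slice $\mathcal A_\alpha\cap\{\theta^{\mathrm T}x=z\}$. As in (3.5) of HY, put

$$\psi_\theta(\alpha,y,Z)=\{I(Y\le y)-F_\theta(y|\theta^{\mathrm T}X)\}\Big\{I(X\in\mathcal A_\alpha)-\frac{q_\theta(\alpha,\theta^{\mathrm T}X)}{f_\theta(\theta^{\mathrm T}X)}\Big\},$$

the ratio being zero where $q_\theta$ is. Define

$$(3.5)\qquad \chi_\theta(Z)=\int D_\theta(\alpha,Y)^2\,d\alpha+2\int D_\theta\,\psi_\theta(\cdot,\cdot,Z)\,d\mu,\qquad W_*(Z)=-\tfrac12\dot\chi_{\theta_0}(Z).$$

The proof shows that this gradient exists, that $|W_*|\le C(1+|X|)$ and that $EW_*=0$.

THEOREM 3.1. *Under* (3.1)–(3.4), $\hat\theta\to\theta_0$ *almost surely, and*

$$M_0(\hat\theta-\theta_0)=\frac1n\sum_{l=1}^nW_*(Z_l)+o_p(n^{-1/2}).$$

*Hence $n^{1/2}M_0(\hat\theta-\theta_0)$ converges in distribution to $\mathrm N(0,\operatorname{cov}W_*)$.*

The covariance stated by HY is that of

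$$W=\int D_{\theta_0}(\alpha,Y)\dot G_{\theta_0}(\alpha,Y)\,d\alpha+\int\psi_{\theta_0}\dot G_{\theta_0}\,d\mu .$$

Since $\dot D=-\dot G$, differentiation of (3.5) gives

$$W_*=W-\nabla_\theta\int D_{\theta_0}\psi_\theta\,d\mu\,\Big|_{\theta=\theta_0}.$$

If $S_0(\theta_0)=0$, as when the single-index model holds, then $W_*=W$ and the conclusion is exactly that of HY. Otherwise the last term can dominate; see Example 1. Example 2 shows that the condition on the tails of $X$ cannot be dropped. We do not claim that it is the weakest possible, particularly when $S_0(\theta_0)=0$.

The same tools show that estimating $\theta_0$ has a negligible effect on the final distribution estimator, as in Theorem 3.2 of HY. Let $\widehat F_\theta(y|\theta^{\mathrm T}x)$ be the full-sample local linear estimator with kernel $K$ and bandwidth $H\asymp n^{-1/5}$.

COROLLARY 3.2. *Under* (3.1)–(3.4), *for each $x\in\mathcal R$ and each $y$,*

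$$\widehat F_{\hat\theta}(y|\hat\theta^{\mathrm T}x)=\widehat F_{\theta_0}(y|\theta_0^{\mathrm T}x)+O_p(n^{-1/2}).$$

**4. Examples.** Both examples come from one family of distributions. Take $d=2$, let $\mathcal R$ be the open unit disc, and allow all radii. Let $X'$ have a smooth, rotationally symmetric density $f'$ that is positive exactly on $1<|x|<2$. Let $\tau\ge1$ be a random variable with $P(\tau=1)\ge\frac12$. The pair $(X,Y)$ is generated as follows.

- With probability $1-\lambda$, $X=(X^{(1)},X^{(2)})$ is standard normal and $Y\mid X\sim\mathrm N(X^{(1)},1)$.
- With probability $\lambda$, $X=\tau X'$ and $Y\sim\mathrm N(2,1)$, where $\tau$, $X'$ and $Y$ are independent.

The density has four bounded derivatives, $Y$ has all moments, and (3.2) holds. Write $\Phi$ for the standard normal distribution function and $e_1,e_2$ for the coordinate vectors. The positive constants $c$ and $C$ in this section do not depend on the law of $\tau$.

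We first check (3.3). If $\lambda=0$, then $S_0(\theta)=0$ exactly when $\Phi(y-x_1)=F_\theta(y|\theta^{\mathrm T}x)$ on $\mathcal R$, that is, when $\theta=\pm e_1$. This minimum is nondegenerate, because $\dot G_{e_1}=-e_2\int_{\mathcal A_\alpha}\Phi'(y-x_1)x_2f(x)\,dx$ is not identically zero.

The second mixture component contributes $\lambda m(z)\Phi(y-2)$ to $f_\theta(z)F_\theta(y|z)$, where $m$ is the density of $\tau\theta^{\mathrm T}X'$. The function $m$ does not depend on $\theta$, its derivatives are bounded uniformly in the law of $\tau$, and $m\ge c$ on $[-1,1]$. Thus $S_0$ converges in $C^2$ as $\lambda\to0$, uniformly in that law. Reflection symmetry keeps $e_1$ a critical point. We may therefore fix $\lambda>0$ so that, for every law of $\tau$, (3.3) holds with $\theta_0=e_1$ and

$$(4.1)\qquad c\le e_2^{\mathrm T}M_0e_2\le C,\qquad |W|\le C.$$

Next we show that, for bounded $\tau$,

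$$(4.2)\qquad \operatorname{var}(e_2^{\mathrm T}W_*)\ge cE\tau-C.$$

Put $b_\theta(z,y)=\int D_\theta(\alpha,y)q_\theta(\alpha,z)\,d\alpha$ and

$$\Lambda_\theta(z,y')=\int\frac{b_\theta(z,y)}{f_\theta(z)}\{I(y'\le y)-F_\theta(y|z)\}\,dF_Y(y).$$

This function vanishes for $|z|\ge1$. By Lemma 5.2, whose bounds involve only $D_\theta$ and the restriction of $f$ to $\mathcal R$, it is $C^1$ in $(\theta,z)$ with gradient at most $C$. For $X\notin\mathcal R$ the second term of $\chi_\theta$ equals $-2\Lambda_\theta(\theta^{\mathrm T}X,Y)$. Hence, writing $\Lambda=\Lambda_{\theta_0}$,

$$(4.3)\qquad |e_2^{\mathrm T}W_*-X^{(2)}\partial_z\Lambda(X^{(1)},Y)|\le C\qquad\text{if }X\notin\mathcal R.$$

For $|z|<1$, $F_{\theta_0}(y|z)$ is a mixture of $\Phi(y-z)$ and $\Phi(y-2)$ that gives weight at least $c$ to the latter. On $\mathcal R$, however, $P(Y\le y\mid X=x)=\Phi(y-x_1)$. So for $0\le y\le2$ we have $D_{\theta_0}(\alpha,y)\ge cP(X\in\mathcal A_\alpha)$, and therefore $b_{\theta_0}(0,y)\ge c$. It follows that $\Lambda(0,y')-\Lambda(0,y'+1)\ge c$ for $0\le y'\le1$. As $\Lambda(1,\cdot)=0$,

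$$\int_0^2\!\!\int_0^1(\partial_z\Lambda)^2\,dz\,dy'\ge\int_0^2\Lambda(0,y')^2\,dy'\ge c.$$

Finally, for $t\ge1$ and $0\le z\le1$, the density of $tX'$ satisfies

$$\int x_2^2\,t^{-2}f'(z/t,x_2/t)\,dx_2=t\int v^2f'(z/t,v)\,dv\ge ct.$$

Squaring in (4.3) and integrating over the second mixture component gives (4.2), since $EW_*=0$.

EXAMPLE 1. Let $\tau$ equal $1$ or $t$ with equal probabilities. Then Theorem 3.1 applies. By (4.1) and (4.2), $\operatorname{cov}W_*\ne\operatorname{cov}W$ when $t$ is large. So the published limit distribution is incorrect even when $X$ has all moments.

EXAMPLE 2. Start with $\tau\equiv1$ and $n_0=1$. At stage $j\ge1$, move probability $2^{-j-2}/n_{j-1}$ from the point $1$ to a distant point. By Theorem 3.1, (4.1) and (4.2), we can choose that point, and then $n_j>n_{j-1}$, so that under the resulting law

$$P(n_j^{1/2}|\hat\theta-\theta_0|>j)>\tfrac12\qquad\text{at sample size }n_j.$$

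The total mass moved is at most $\frac14$, and the mass moved after stage $j$ is at most $1/(4n_j)$. Under the limiting law of $\tau$, the displayed probability therefore exceeds $\frac14$ for every $j$. That law satisfies all the published hypotheses, yet $n^{1/2}(\hat\theta-\theta_0)$ is not tight.

## 5. Technical arguments.

5.1. *Preliminaries.* Write $\|\cdot\|_p$ for the $L^p$ norm, where $p>d$, and put $\rho=(nh)^{-1/2}$. Condition (3.4) gives

$$(5.1)\qquad \rho/h=O(n^{-3\varepsilon/2}),\qquad h^2=o(n^{-1/2}),\qquad \rho^2=O(n^{-2/3}).$$

We use three classical inequalities.

*Rosenthal's inequality* [Rosenthal (1970)]. The mean of $m$ independent copies of $\xi$ differs from $E\xi$, in $L^p$, by at most $C_p(m^{-1/2}\|\xi\|_2+m^{-1+1/p}\|\xi\|_p)$. When $m\asymp n$ and $\|\xi\|_r=O(h^{-1+1/r})$ for $r=2$ and $r=p$, this bound is $O(\rho)$.

*The Efron–Stein inequality in $L^p$.* If $\xi$ and $\xi^{(l)}$ are functions of the sample and $\xi^{(l)}$ does not involve $Z_l$, then

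$$(5.2)\qquad \|\xi-E\xi\|_p\le C_p\,n^{1/2}\max_l\|\xi-\xi^{(l)}\|_p .$$

Indeed, the $l$th martingale difference $d_l$ of $\xi$ is also that of $\xi-\xi^{(l)}$, and $\|\sum d_l\|_p^2\le C_p\sum\|d_l\|_p^2$ by the inequalities of Burkholder (1973) and Minkowski.

*Morrey's inequality* [Evans (2010), Section 5.6.2]. On a ball $B\subset\mathbb R^{d-1}$ of radius $r$, the oscillation of a Lipschitz function $a$ is at most $C_pr(|B|^{-1}\int_B|\nabla a|^p)^{1/p}$. Take $p$th powers and expectations. For a random Lipschitz function $\xi$ on a spherical cap $B$ of radius $r\le1$, this yields

$$(5.3)\qquad \Big\|\sup_{\theta,\theta'\in B}|\xi(\theta)-\xi(\theta')|\Big\|_p\le C_p\,r\sup_{\theta\in B}\|\dot\xi(\theta)\|_p .$$

Every random function below is Lipschitz in $\theta$ with an integrable constant. It is also almost surely differentiable at each fixed $\theta$, because $\theta^{\mathrm T}X$ has a density. Gradients therefore commute with expectations.

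To treat a function and its gradient together, put $[\xi]=|\xi(\theta)|+h|\dot\xi(\theta)|$. We write $\xi=O_*(r_n)$ if

$$\|[\xi]\|_p\le C_{p,\eta}\,n^\eta r_n\qquad\text{for all }p\text{ and all }\eta>0,$$

uniformly in $\theta$, $x\in\mathcal R$, $y$, $\alpha$ and sample indices.

Such bounds may be added and averaged, and multiplied since $[\xi\xi']\le[\xi][\xi']$. They pass to the maximum of $[\,\cdot\,]$ over $n$ indices, on taking $p$ large. For smooth $\Gamma$ with bounded derivatives, the chain rule gives

$$[\Gamma(\xi)-\Gamma(\xi')]\le C[\xi-\xi'](1+[\xi']).$$

If $\xi=O_*(\rho)$, then (5.1) and (5.3), applied to finitely many caps, give $\|\sup_\theta|\xi|\|_p=O(n^{-\varepsilon})$ for all $p$. By Markov's inequality and the Borel–Cantelli lemma,

(5.4) any family of at most $n^2$ functions that are $O_*(\rho)$ tends to zero almost surely, uniformly over $\theta$ and over the family.

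Two facts about smoothness are also needed. Put $g_\theta(z,y)=f_\theta(z)F_\theta(y|z)$, so that $f_\theta(z)=g_\theta(z,\infty)$. Locally on the sphere, choose a $d\times(d-1)$ matrix $N_\theta$, smooth in $\theta$, whose columns are orthonormal and perpendicular to $\theta$.

LEMMA 5.1. *The functions $f(x)$ and $g_\theta(z,y)$ are $C^3$ in $x$ and in $(\theta,z)$, respectively, with derivatives bounded uniformly in $y\le\infty$. Also $f_\theta(\theta^{\mathrm T}x)\ge c>0$ for $x\in\mathcal R$, and*

$$E\{(1+|X|)^pI(|\theta^{\mathrm T}X-z|\le t)\}\le C_pt.$$

PROOF. Let $\varphi$ be the density of $Z$. On the ball with center $w$ and radius $r\le1$, it is within $Cr^4$ of its cubic Taylor polynomial. All norms on cubic polynomials are equivalent, so

$$r^j|\nabla^j\varphi(w)|\le C\{r^{-d-1}P(|Z-w|\le r)+r^4\},\qquad 0\le j\le3.$$

Take $r=(1+|w|)^{-m}$ with $m$ arbitrary. The moment condition shows that these derivatives decay faster than any power of $|w|$. This gives the last bound. It also permits three differentiations under the integrals in $f(x)=\int\varphi(x,s)\,ds$ and

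$$g_\theta(z,y)=\int_{-\infty}^y\int\varphi(z\theta+N_\theta v,s)\,dv\,ds.$$

Being Lipschitz, $f$ is bounded away from zero on a fixed neighborhood of $\mathcal R$, which gives the lower bound on $f_\theta$. □

In particular $D_\theta$, $S_0$ and, for $x\in\mathcal R$, $F_\theta(y|\theta^{\mathrm T}x)$ have three bounded, continuous derivatives in $\theta$.

LEMMA 5.2. *The function $b_\theta(z,y)=\int D_\theta(\alpha,y)q_\theta(\alpha,z)\,d\alpha$ is $C^1$ in $(\theta,z)$. It and its gradient are bounded uniformly in $y$.*

PROOF. For the ball with center $x_0$ and radius $r$, put $t=z-\theta^{\mathrm T}x_0$ and $s=(r^2-t^2)_+^{1/2}$. Then

$$q_\theta(\alpha,z)=s^{d-1}\int_{|v|\le1}f(x_0+t\theta+sN_\theta v)\,dv.$$

Multiply $q$ by $\zeta(s/\delta)$, where $\zeta$ is smooth, vanishes near $0$ and equals $1$ on $[1,\infty)$. The product is $C^1$ and vanishes for $|t|\ge r$. Since $q=O(s)$, its gradient for $|t|<r$ is at most $C(r-|t|)^{-1/2}$, uniformly in $\delta$. It differs from $q$ only where $0<r-|t|<\delta$, and there the integral of this bound over $\alpha$ is $O(\delta^{1/2})$. The corresponding approximations to $b$ are therefore bounded and Cauchy in $C^1$ as $\delta\to0$. □

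5.2. *Proof of Theorem 3.1.* Terms evaluated at $x=X_i$ are understood to carry the factor $I(X_i\in\mathcal R)$.

*Step 1: Removing the denominator.* We have $Ek(x,y,Z)=U_h(\theta^{\mathrm T}x,y)$, where

$$U_h(z,y)=\int K(u)\,(f_\theta,\ uf_\theta,\ u^2f_\theta,\ g_\theta,\ ug_\theta)\,du,$$

with $f_\theta$ and $g_\theta$ evaluated at $z-hu$. This formula makes sense for all real $h$, and has three bounded, continuous derivatives in $(h,\theta,z)$. For $x\in\mathcal R$,

$$[k(x,y,Z)]\le\bar k(x,X):=Ch^{-1}(1+|X|)\,I\{|\theta^{\mathrm T}(x-X)|\le Ch\}.$$

Lemma 5.1 gives $\|\bar k(x,X)\|_p=O(h^{-1+1/p})$. By Rosenthal's inequality, the mean $\widehat U$ of $n-2$ copies of $k(x,y,Z)$ satisfies

$$(5.5)\qquad \widehat U=U_h(\theta^{\mathrm T}x,y)+O_*(\rho).$$

Conditioning shows that the same holds for $\widehat U_{ij}(y)$ with $x=X_i$, and also with $y=Y_j$.

For $x\in\mathcal R$, the vectors $U_0=(f_\theta,0,f_\theta\int u^2K,g_\theta,0)$ lie in a compact set on which the denominator of $\Psi$ is positive. Modify $\Psi$ outside a neighborhood of that set so that it is smooth and compactly supported. By (5.4) and (5.5), almost surely this leaves the whole function $S$ unchanged for all large $n$. We use the modified $\Psi$ from now on.

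*Step 2: Bias.* Replacing $h$ by $-h$ changes the signs of the second and fifth components of $U_h$, and for small $h$ this does not alter $\Psi(U_h)$. So $\Psi\{U_h(\theta^{\mathrm T}x,y)\}$ is $C^3$ in $(h,\theta)$, is even in $h$, and equals $F_\theta(y|\theta^{\mathrm T}x)$ at $h=0$. Consequently

(5.6) $\Psi(U_h)-F_\theta(y|\theta^{\mathrm T}x)$ and its gradient are $O(h^2)$.

By (5.5) and Taylor's formula with integral remainder,

$$E\Psi(\widehat U)=\Psi(U_h)+\tfrac12\operatorname{tr}\{\Psi''(U_h)\operatorname{cov}\widehat U\}+O_*(\rho^3).$$

The entries of $hE(kk^{\mathrm T})$ are integrals like those in $U_h$, with $K^2$ in place of $K$. Hence the middle term and its gradient are $O(\rho^2)$. The same is true of the remainder, by (5.1). Integrating against $f$ over $\mathcal A_\alpha$, we find that, uniformly in all arguments,

(5.7) $E\widehat D_j-D_\theta$ and its gradient are $o(n^{-1/2})$.

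*Step 3: Deleting one observation.* For $l\ne j$, form $\widehat D_j^{(l)}$ from $\widehat D_j$ by dropping the term $i=l$, and the $l$th summand of each $\widehat U_{ij}$, without changing the divisors. Then, exactly,

$$\begin{aligned}(n-1)(\widehat D_j-\widehat D_j^{(l)})={}&I(X_l\in\mathcal A_\alpha)\{I(Y_l\le y)-\Psi(\widehat U_{lj})\}\\&-\frac1{n-2}\sum_{i\ne j,l}I(X_i\in\mathcal A_\alpha)\,B_i\cdot k(X_i,y,Z_l),\end{aligned}$$

where $B_i=\int_0^1\Psi'\{\widehat U_{ij}-s\,k(X_i,y,Z_l)/(n-2)\}\,ds$.

In the first term, $\Psi(\widehat U_{lj})=F_\theta(y|\theta^{\mathrm T}X_l)+O_*(\rho)$, by (5.5) and (5.6).

In the second, $k/(n-2)=O_*(\rho^2)$, so (5.5) gives $B_i=\Psi'\{U_h(\theta^{\mathrm T}X_i,y)\}+O_*(\rho)$. Given $Z_l$, the variable $\bar k(X_i,X_l)$ has mean at most $C(1+|X_l|)$ and $p$-norm at most $C_p(1+|X_l|)h^{-1+1/p}$. By Rosenthal's inequality its average over $i$ has bounded moments. Replacing every $B_i$ by $\Psi'(U_h)$ therefore costs at most $\max_i[B_i-\Psi'(U_h)]$ times that average, which is $O_*(\rho)$. What remains is a mean of terms that are independent given $Z_l$. By Rosenthal's inequality again, it is within $O_*(\rho)$ of its conditional expectation. Thus

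$$(5.8)\qquad (n-1)(\widehat D_j-\widehat D_j^{(l)})=\psi_{\theta,h}(\alpha,y,Z_l)+O_*(\rho),$$

where

$$\begin{aligned}\psi_{\theta,h}(\alpha,y,Z)={}&I(X\in\mathcal A_\alpha)\{I(Y\le y)-F_\theta(y|\theta^{\mathrm T}X)\}\\&-\int_{\mathcal A_\alpha}\Psi'\{U_h(\theta^{\mathrm T}x,y)\}\cdot k(x,y,Z)f(x)\,dx.\end{aligned}$$

Since $[\psi_{\theta,h}]\le C(1+|X|)$, each deletion changes $\widehat D_j$ by $O_*(n^{-1})$. Apply (5.2) to $\widehat D_j$ and to its gradient, and use (5.7). This gives

$$(5.9)\qquad \widehat D_j=D_\theta+O_*(n^{-1/2}),\qquad \widehat D_j^{(l)}=D_\theta+O_*(n^{-1/2}).$$

Neither (5.8) nor (5.9) involves $Z_j$, so we may put $y=Y_j$ in both. There are three consequences.

First, $S/n=n^{-1}\sum_j\int D_\theta(\alpha,Y_j)^2d\alpha+O_*(n^{-1/2})=S_0+O_*(n^{-1/2})$. By (5.4), $S/n\to S_0$ uniformly, almost surely. Since $S_0$ is continuous, (3.3) implies that $\hat\theta\to\theta_0$ almost surely.

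Second,

$$ES/n-S_0=\int\{2D_\theta(E\widehat D_1-D_\theta)+E(\widehat D_1-D_\theta)^2\}\,d\mu .$$

The squared term is $O_*(n^{-1})$, so its gradient is $O(n^\eta\rho^2)$. Together with (5.7), this gives

$$(5.10)\qquad E\dot S/n=\dot S_0+o(n^{-1/2})\qquad\text{uniformly in }\theta.$$

Third, put $S^{(l)}=\sum_{j\ne l}\int\widehat D_j^{(l)}(\alpha,Y_j)^2d\alpha$, which does not involve $Z_l$. Factoring each difference of squares,

$$\begin{aligned}S-S^{(l)}&=\int\widehat D_l(\alpha,Y_l)^2d\alpha+\sum_{j\ne l}\int(\widehat D_j+\widehat D_j^{(l)})(\widehat D_j-\widehat D_j^{(l)})(\alpha,Y_j)\,d\alpha\\&=\int D_\theta(\alpha,Y_l)^2d\alpha+\frac2{n-1}\sum_{j\ne l}\int D_\theta(\alpha,Y_j)\,\psi_{\theta,h}(\alpha,Y_j,Z_l)\,d\alpha+O_*(\rho).\end{aligned}$$

Given $Z_l$, the last sum has independent terms, and Rosenthal's inequality yields

$$(5.11)\qquad S-S^{(l)}=\chi_{\theta,h}(Z_l)+O_*(\rho),$$

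where $\chi_{\theta,h}$ is defined by (3.5) with $\psi_{\theta,h}$ in place of $\psi_\theta$.

*Step 4: The influence function.* Integrate over the slices $\theta^{\mathrm T}x=z$, and substitute $z=\theta^{\mathrm T}X+hu$. The integral in $\psi_{\theta,h}$ then contributes to $\chi_{\theta,h}$ the amount

$$-2\iint b_\theta(z,y)\,\Psi'\{U_h(z,y)\}\cdot\kappa\{u,I(Y\le y)\}\,du\,dF_Y(y).$$

This is defined at $h=0$ as well, and $\theta$ no longer appears inside the kernel. By Lemmas 5.1 and 5.2, $\dot\chi_{\theta,h}(Z)$ is therefore continuous in $(\theta,h)$ and bounded by $C(1+|X|)$.

Wherever $q_\theta(\alpha,z)\neq0$, differentiation of the rational function $\Psi$ gives

$$\Psi'(U_0)\cdot\kappa(u,s)=K(u)\{s-F_\theta(y|z)\}/f_\theta(z).$$

Hence $\chi_{\theta,0}=\chi_\theta$. Since $E\psi_\theta=D_\theta$, we have $E\chi_\theta=3S_0(\theta)$, and so $EW_*=-\frac32\dot S_0(\theta_0)=0$.

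Let $\delta_n\to0$. By (5.1), (5.11) and dominated convergence,

$$\sup_{|\theta-\theta_0|\le\delta_n}\|\dot S(\theta)-\dot S^{(l)}(\theta)+2W_*(Z_l)\|_p\to0.$$

Put $\overline W=n^{-1}\sum_lW_*(Z_l)$. Applying (5.2) to $\dot S+2n\overline W$, and using (5.10), we obtain

$$(5.12)\qquad \gamma_n:=n^{1/2}\sup_{|\theta-\theta_0|\le\delta_n}\|\dot S(\theta)/n-\dot S_0(\theta)+2\overline W\|_p\to0 .$$

*Step 5: Minimization.* By consistency we may choose $\delta_n\to0$ so that $n^{1/2}\delta_n\to\infty$ and $P(|\hat\theta-\theta_0|\le\delta_n)\to1$. Put

$$R_n(\theta)=S(\theta)/n-S_0(\theta)+2\theta^{\mathrm T}\overline W.$$

Its gradient is the tangential projection of the vector in (5.12). Apply (5.3) on the caps about $\theta_0$ with radii $\min(2^mn^{-1/2},\delta_n)$, $m\ge0$. If the $m$th cap is the first to contain $\theta$, then $|\theta-\theta_0|^2+n^{-1}\ge4^{m-1}/n$. Therefore

$$\Big\|\sup_{|\theta-\theta_0|\le\delta_n}\frac{|R_n(\theta)-R_n(\theta_0)|}{|\theta-\theta_0|^2+n^{-1}}\Big\|_p\le C\gamma_n\sum_{m\ge0}2^{-m}\to0 .$$

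Write $\theta=(1-|t|^2)^{1/2}\theta_0+t$ with $t\perp\theta_0$, and note that $\overline W\perp\theta_0$. Taylor expansion of $S_0$ shows that, uniformly in $|\theta-\theta_0|\le\delta_n$,

$$\{S(\theta)-S(\theta_0)\}/n=t^{\mathrm T}M_0t-2t^{\mathrm T}\overline W+o_p(|t|^2+n^{-1}).$$

Let $\hat t$ correspond to $\hat\theta$. Since $\overline W=O_p(n^{-1/2})$, comparison with $t=0$ and (3.3) give $\hat t=O_p(n^{-1/2})$. Now compare with the vector $t^*\perp\theta_0$ that solves $M_0t^*=\overline W$. Completing the square gives

$$(\hat t-t^*)^{\mathrm T}M_0(\hat t-t^*)=o_p(n^{-1}).$$

Thus $M_0(\hat\theta-\theta_0)=M_0\hat t=\overline W+o_p(n^{-1/2})$, and the central limit theorem completes the proof. □

5.3. *Proof of Corollary 3.2.* Step 1 applies to the full-sample mean $\widehat U$ with bandwidth $H$, because $H\to0$ and $nH^3\asymp n^{2/5}$. So we may use the modified $\Psi$, and (5.5) shows that the gradient of $\Psi(\widehat U)$ is bounded in $L^p$, uniformly in $\theta$. By (5.3), for each fixed $a>0$ the oscillation of $\Psi(\widehat U)$ over $|\theta-\theta_0|\le an^{-1/2}$ is $O_p(n^{-1/2})$. The result follows from Theorem 3.1. □
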